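\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,stmaryrd}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathfrak M}
\newcommand{\cent}{\mathfrak z}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Mb}{\overline M}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
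\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The equivariant $p$-adic Artin conjecture for maximal orders]
{The equivariant $p$-adic Artin conjecture for maximal orders:
a short deduction from the main conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Forr\'as, the equivariant Iwasawa main conjecture implies the
equivariant $p$-adic Artin conjecture for maximal orders. We give a short proof
that requires neither a description of the skew fields in the total ring of
quotients of the Iwasawa algebra nor noncommutative Weierstra\ss{} theory.
\end{abstract}

\maketitle

\section*{Introduction}
Brauer induction exhibits a $p$-adic Artin $L$-function only as a quotient of
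two power series. Greenberg \cite{Gre83} conjectured that the denominator is no
worse than it is for linear characters, and showed that, up to a constant, this
follows from the main conjecture later proven by Wiles \cite{Wil90}. Nichifor
and Palvannan \cite{NP19} raised a similar question for equivariant
$L$-functions, and Forr\'as \cite{For24a} turned it into a general conjecture.

Let $p$ be an odd prime and $\LL/K$ an admissible one-dimensional $p$-adic Lie
extension of a totally real number field, with Galois group
$\G=H\rtimes\Gamma$, where $H$ is finite and $\Gamma\simeq\ZZ_p$. Fix an open
subgroup $\Gamma_0\le\Gamma$ that is central in $\G$. Write $\Q(\G)$ for the
total ring of quotients of $\Lambda(\G)=\ZZ_p\llbracket\G\rrbracket$. Let $S$ be
a finite set of places of $K$ including the infinite and the ramified ones, and
$T$ a nonempty finite set of places outside $S$. These data determine a smoothed
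equivariant $p$-adic Artin $L$-function $\Phi_S^T\in\cent(\Q(\G))^\times$.

\begin{conjecture*}[equivariant $p$-adic Artin conjecture \cite{For24a}]
For every $\Lambda(\Gamma_0)$-order $\MM\supseteq\Lambda(\G)$ in $\Q(\G)$, there
is an $x\in\MM\cap\Q(\G)^\times$ with reduced norm $\nr(x)=\Phi_S^T$.
\end{conjecture*}

\subsection*{Main result}
We give a new proof of the main theorem of \cite{For24a}.

\begin{theorem*}
Suppose that the existence part of the equivariant Iwasawa main conjecture
(Conjecture~\ref{EIMC}) holds for $\LL/K$. Then every maximal
$\Lambda(\Gamma_0)$-order in $\Q(\G)$ contains an element $x\in\Q(\G)^\times$
with $\nr(x)=\Phi_S^T$.
\end{theorem*}

As in \cite[Theorem~7.4 and Corollary~7.6]{For24a}, we prove the finer statement
that $x$ represents the smoothed zeta element in $K_1(\Q(\G))$.

The original proof starts from a description of the skew fields in $\Q(\G)$ by
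skew power series rings and a resulting classification of maximal orders. These
are the subject of two further papers \cite{For24b,For26}. It then follows the
method of \cite{NP19} for direct products $H\times\Gamma$: a presentation matrix
is diagonalised by means of noncommutative Weierstra\ss{} theory and Jacobson's
reduction theorem, and the denominator of its Dieudonn\'e determinant is bounded
by computing reduced norms in an explicit splitting. The extension to graduated
orders in \cite{For25} builds on the same reduction. We know of no other proof.

We use none of these steps. Instead, we write down an order from a valuation on
the homogeneous elements of $\Q(\G)$ (Proposition~\ref{existence}). In each
direct factor, dividing this order by two successive parameters leaves a finite
simple ring. Modules over such a ring are determined by their cardinality, so
reflexive ideals are principal by counting (Lemma~\ref{counting}). Both the
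conjugacy of maximal orders and the existence of integral characteristic
elements follow in a few lines. The arithmetic input is the Ritter--Weiss
description of the complex in the main conjecture; no auxiliary CM field is
needed.

Several of the ideas have earlier sources. Lemma~\ref{counting} and
Corollary~\ref{principal} are instances of Ramras's theory of quasi-local orders
of global dimension two \cite{Ram69}, which is also cited in \cite{For24b}; we
prove them directly. Cutting $\Q(\G)$ down by primitive idempotents of
$\QQ_p[H]$ is done in \cite{For24b}, which builds on work of Lau \cite{Lau12},
and our way of doing so is the usual proof of Wedderburn's theorem for graded
rings. Discarding finite modules by taking reflexive hulls is familiar from the
theory of characteristic ideals. The use of the localisation sequence at the end
of Proposition~\ref{reduction} comes from \cite{NP19}. Lemma~\ref{effective} is a
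construction of Ritter and Weiss \cite[\S4]{RW04}, which Johnston and Nickel
applied to a smoothing factor in \cite[proof of Lemma~8.6]{JN19}.

\subsection*{Outline}
Section~\ref{sec:prelim} lists the textbook facts we need.
Section~\ref{sec:MC} shows that the smoothed zeta element is a characteristic
element of a module. Section~\ref{sec:reduction} treats orders with parameters.
In Section~\ref{sec:proof} we construct such orders and prove the theorem.

\subsection*{Notation and conventions}
Modules are finitely generated left modules, and $\cent(-)$ denotes the centre.
Let $\gamma$ be a topological generator of $\Gamma$, and put
\[N=(\Gamma:\Gamma_0),\quad \gamma_0=\gamma^N,\quad t=\gamma_0-1,\quad
R=\Lambda(\Gamma_0)=\ZZ_p[[t]],\quad F=\Frac(R).\]
Thus $N$ is a power of $p$. We abbreviate $\Lambda=\Lambda(\G)$ and
$\Q=\Q(\G)=F\otimes_R\Lambda$. Torsion and rank refer to $R$. A \emph{lattice} in
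a finite dimensional $F$-algebra $A$ is a finitely generated $R$-submodule
spanning $A$, and an \emph{order} is a lattice that is a subring.

\section{Algebraic preliminaries}\label{sec:prelim}

\subsection{Reflexive hulls}\label{sec:hulls}
The ring $R$ is regular local of dimension two, so second syzygies of
$R$-modules are free. If $I\subseteq A$ is a lattice, then its bidual is the
lattice $I^{**}=\bigcap_{\mathfrak p}I_{\mathfrak p}$, where $\mathfrak p$ runs
over the height one primes of $R$. It is free over $R$, and $I^{**}/I$ is finite;
see \cite[\S5.1]{NSW08}. If $I$ is stable under left or right multiplication by
an element of $A$, then so is $I^{**}$.

\subsection{Algebraic \texorpdfstring{$K$}{K}-theory}\label{sec:K}
Let $\Delta$ be an order in $A$. The relative group $K_0(\Delta,A)$ is the
Grothendieck group of torsion $\Delta$-modules of finite projective dimension.
It is also the Grothendieck group of perfect complexes with torsion cohomology,
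a module being placed in degree $0$. There is an exact sequence
\begin{equation}\label{eq:loc}
K_1(\Delta)\longrightarrow K_1(A)\xrightarrow{\ \partial_\Delta\ }K_0(\Delta,A),
\end{equation}
natural in $\Delta$, with $\partial_\Delta[x]=[\Delta/\Delta x]$ for
$x\in\Delta\cap A^\times$; see \cite[\S40]{CR87} and \cite[\S3]{JN20}. As
$\Delta$ is semilocal, the map $\Delta^\times\to K_1(\Delta)$ is surjective
\cite[(40.31)]{CR87}.

\subsection{Skew fields over local fields}\label{sec:skew}
Let $D$ be a skew field of finite dimension over $\QQ_p$. Then
$x\mapsto\ord_p\det_{\QQ_p}(x\mid D)$ is a discrete valuation on $D$. Its
valuation ring is a $\ZZ_p$-order in $D$, and its residue ring is a finite field
\cite[\S\S12--14]{Rei03}.

\section{The main conjecture and smoothing}\label{sec:MC}
Admissibility of $\LL/K$ means that $\LL$ is totally real, Galois over $K$, and
a finite extension of the cyclotomic $\ZZ_p$-extension $K_\infty$ of $K$. Let
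$\Phi_S\in\cent(\Q)^\times$ be the equivariant $p$-adic Artin $L$-function of
Ritter and Weiss \cite{RW04}; its construction plays no role below. Put
\[C_S^\bullet=\mathrm R\!\Hom\bigl(\mathrm R\Gamma_{\text{\'et}}
(\Spec\mathcal O_{\LL,S},\QQ_p/\ZZ_p),\QQ_p/\ZZ_p\bigr).\]
We use the following published description of this complex.

\begin{theorem}[{\cite{RW02}, \cite[\S4]{RW04},
\cite[Theorem~2.4 and its proof]{Nic13}}]\label{RW}
In the derived category of $\Lambda$-modules, $C_S^\bullet$ is isomorphic to a
complex $Y_S\to\Lambda$ in degrees $-1$ and $0$, where $Y_S$ is a finitely
generated module of projective dimension at most one. The image of the
differential is the augmentation ideal. Its kernel is the $S$-ramified Iwasawa
module $X_S$ of $\LL$, which is torsion.
\end{theorem}

\begin{conjecture}[equivariant Iwasawa main conjecture, without uniqueness]
\label{EIMC}
There is an element $\zeta_S\in K_1(\Q)$ with $\nr(\zeta_S)=\Phi_S$ and
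$\partial_\Lambda(\zeta_S)=-[C_S^\bullet]$.
\end{conjecture}

For $v\in T$ choose a Frobenius element $\varphi_v\in\G$, and let
$\delta=\prod_{v\in T}(1-\varphi_v)\in\Lambda$, in any order. No finite place
splits completely in $K_\infty$, so $\varphi_v$ has infinite order. Hence
$1-\varphi_v$ divides the nonzero element $1-\varphi_v^{(\G:\Gamma_0)}$ of $R$,
and $\delta\in\Q^\times$. By definition, $\Phi_S^T=\Phi_S\cdot\nr(\delta)$. Given
$\zeta_S$ as in Conjecture~\ref{EIMC}, the smoothed zeta element
$\zeta_S^T=\zeta_S\cdot[\delta]$ therefore has reduced norm $\Phi_S^T$.

\begin{lemma}\label{effective}
We have $\partial_\Lambda(\zeta_S^T)=[Y]$ for a torsion $\Lambda$-module $Y$ of
projective dimension at most one.
\end{lemma}

\begin{proof}
Since $T\neq\emptyset$, the element $\delta$ lies in the augmentation ideal, so
it has a preimage $y\in Y_S$. As $\delta\in\Q^\times$, the module $\Lambda y$ is
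free of rank one and maps isomorphically onto $\Lambda\delta$. Thus
$Y=Y_S/\Lambda y$ has projective dimension at most one, and $C_S^\bullet$ is
quasi-isomorphic to $Y\to\Lambda/\Lambda\delta$. The kernel and the target of
this map are torsion, hence so is $Y$. Finally,
$\partial_\Lambda(\zeta_S^T)=-[C_S^\bullet]+[\Lambda/\Lambda\delta]=[Y]$.
\end{proof}

\section{Dimension reduction for orders with parameters}\label{sec:reduction}

\begin{definition}\label{parameters}
An order $\Omega$ in a finite dimensional $F$-algebra $A$ \emph{has parameters}
if it is free over $R$ and there are elements $\pi$ and $z$ and integers
$a,b\ge1$ such that
\begin{enumerate}
\item[(a)] $\pi\in\Omega$ satisfies $\pi\Omega=\Omega\pi$ and
$\pi^a\in p\,\Omega^\times$;
\item[(b)] $z$ is a central element of $\Ob=\Omega/\pi\Omega$, and $z^b=t$;
\item[(c)] $\Ob/z\Ob$ is a simple ring.
\end{enumerate}
\end{definition}

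This property passes to conjugates of $\Omega$ and, using scalar matrices, to
$M_n(\Omega)$. In this section we fix such an order $\Omega$ and let $J$ be the
kernel of $\Omega\to\Ob/z\Ob$. Since $J^{ab}\subseteq p\Omega+t\Omega$, the ring
$\Omega/J$ is finite and $J$ lies in the Jacobson radical.

\begin{lemma}\label{counting}
If an $\Omega$-module $M$ is free over $R$ of rank $n\cdot\rk\Omega$, then
$M\simeq\Omega^n$.
\end{lemma}

\begin{proof}
By (a), $\pi$ acts injectively on $M$ and $\pi^aM=pM$. So $M/pM$ is filtered by
the $a$ quotients $\pi^iM/\pi^{i+1}M$, each isomorphic to $\Mb=M/\pi M$ as an
$R$-module. The last of them is a submodule of the free $\FF_p[[t]]$-module
$M/pM$. Hence $\Mb$ is free over $\FF_p[[t]]$, of rank $(\rk M)/a$. By (b), $z$
therefore acts injectively on $\Mb$, and $\Mb/t\Mb$ is filtered by $b$ copies of
$\Mb/z\Mb=M/JM$. We obtain
\[\dim_{\FF_p}M/JM=\frac{\rk M}{ab}.\]
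The same formula applies to $\Omega^n$. Thus $M/JM$ and $(\Omega/J)^n$ are
modules of equal cardinality over a finite simple ring, so they are isomorphic.
Nakayama's lemma gives a surjection $\Omega^n\to M$, which is injective because
the ranks agree.
\end{proof}

\begin{corollary}\label{principal}
The order $\Omega$ has the following properties.
\begin{enumerate}
\item[(i)] If $I\subseteq A$ is a lattice with $\Omega I=I$, then
$I^{**}=\Omega x$ for some $x\in A^\times$.
\item[(ii)] Every order in $A$ is contained in a conjugate of $\Omega$.
\item[(iii)] Every $\Omega$-module has projective dimension at most two.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By \S\ref{sec:hulls}, Lemma~\ref{counting} applies to $I^{**}$ with $n=1$. A
generator $x$ satisfies $Ax=A$, so it is a unit of $A$.

(ii) Given an order $\Delta$, apply (i) to the lattice $I=\Omega\Delta$. Then
$\Omega x\Delta\subseteq\Omega x$, and so $\Delta\subseteq x^{-1}\Omega x$.

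(iii) As $\Omega$ is $R$-free, a second syzygy $M$ over $\Omega$ is also one over
$R$, hence $R$-free. By Lemma~\ref{counting}, a direct sum of $\rk\Omega$ copies
of $M$ is $\Omega$-free. So $M$ is projective.
\end{proof}

By (iii), every torsion $\Omega$-module has a class in $K_0(\Omega,A)$. The next
result takes the place of the matrix reductions in
\cite[Proposition~2.13]{NP19} and \cite[Proposition~6.2]{For24a}.

\begin{proposition}[Dimension reduction]\label{reduction}
Let $\zeta\in K_1(A)$, and suppose that $\partial_\Omega(\zeta)=[M]$ for a torsion
$\Omega$-module $M$. Then $\zeta=[x]$ for some $x\in\Omega\cap A^\times$.
\end{proposition}

\begin{proof}
First, finite modules have class zero. It suffices to check this for a simple
module, which has the form $(\Omega/J)\varepsilon$ with $\varepsilon$ an
idempotent. As $\Ob$ is $z$-adically complete, we may lift $\varepsilon$ to an
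idempotent of $\Ob$. By the proof of Lemma~\ref{counting}, $z$ acts injectively
on $\Ob$. So the claim follows from the exact sequence of torsion modules
\[0\longrightarrow\Ob\varepsilon\xrightarrow{\ z\ }\Ob\varepsilon
\longrightarrow(\Omega/J)\varepsilon\longrightarrow0.\]

Now filter $M$ with cyclic quotients $\Omega/I_1,\dots,\Omega/I_r$. Each $I_j$ is
a lattice because $M$ is torsion. By Corollary~\ref{principal}(i),
$I_j^{**}=\Omega x_j$ with $x_j\in A^\times$, and $x_j\in\Omega^{**}=\Omega$.
Since $I_j^{**}/I_j$ is finite,
\[[M]=\sum_j[\Omega/I_j]=\sum_j[\Omega/\Omega x_j]
=\partial_\Omega[x_1\cdots x_r].\]
By \eqref{eq:loc} and the surjectivity of $\Omega^\times\to K_1(\Omega)$, we get
$\zeta=[ux_1\cdots x_r]$ for some $u\in\Omega^\times$.
\end{proof}

\section{The equivariant \texorpdfstring{$p$}{p}-adic Artin conjecture for
maximal orders}\label{sec:proof}

\subsection{Construction of an order}

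\begin{proposition}\label{existence}
The algebra $\Q$ is a finite product of $F$-algebras, each of which contains an
order with parameters.
\end{proposition}

\begin{proof}
Let $B=\QQ_p[H]$. For $i\in\ZZ$, call the elements of $B_i=B\gamma^i=\gamma^iB$
\emph{homogeneous of degree $i$}. We have
\[B_iB_j=B_{i+j},\qquad B_{i+N}=\gamma_0B_i,\qquad
\Q=\bigoplus_{i=0}^{N-1}F\otimes_{\QQ_p}B_i.\]

\emph{Step 1: homogeneous elements.}
Let $e,e'$ be primitive idempotents of the semisimple ring $B$, and let
$0\ne u\in eB_ie'$. The $B$-module $B_ie'=\gamma^iBe'$ is simple, so it equals
$Bu$. Hence $u'u=e'$ for some $u'\in e'B_{-i}e$. Then $uu'$ is a nonzero
idempotent of the skew field $eBe$, so
\begin{equation}\label{eq:inverse}
u'u=e'\quad\text{and}\quad uu'=e.
\end{equation}
Since $\Hom_\Q(\Q e,\Q e')=e\Q e'$ is spanned by homogeneous elements, it is
either zero or contains an isomorphism. Write $1\in B$ as a sum of orthogonal
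primitive idempotents $e_j$, and group the summands of $\Q=\bigoplus_j\Q e_j$ by
isomorphism class. This exhibits $\Q=\End_\Q(\Q)^{\mathrm{op}}$ as a product of
algebras $M_n(e\Q e)$. It therefore suffices to find an order with parameters in
$E=e\Q e$ for one primitive idempotent $e\in B$ at a time. We identify $F$ with
$Fe\subseteq E$.

\emph{Step 2: the order and the parameter $\pi$.}
Put $E_i=eB_ie$ and $D=E_0$. By \eqref{eq:inverse}, the nonzero homogeneous
elements of $E$ form a group $U$, and $E_i=Du$ for any $u\in U$ of degree $i$.
The group $U$ acts by left multiplication on the nonzero finite dimensional
space $V=e\,\QQ_p[\G/\Gamma_0]$. Define a homomorphism
\[w\colon U\to\ZZ,\qquad w(u)=\ord_p\det\nolimits_{\QQ_p}(u\mid V),\]
and set $w(0)=\infty$. Then $w(\gamma_0)=0$ and $w(p)>0$. As $V$ is a $D$-vector
space, $w|_D$ is a positive multiple of the valuation in \S\ref{sec:skew}.
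Consequently
\[L_i=\{u\in E_i:w(u)\ge0\}\quad\text{and}\quad L_i^+=\{u\in E_i:w(u)>0\}\]
are finitely generated $\ZZ_p$-modules spanning $E_i$, and $k=L_0/L_0^+$ is a
finite field. Since $L_iL_j\subseteq L_{i+j}$ and $L_{i+N}=\gamma_0L_i$,
\[\Omega=\sum_{i\in\ZZ}RL_i=\bigoplus_{i=0}^{N-1}R\otimes_{\ZZ_p}L_i\]
is an order in $E$, free over $R$, with $\ker w\subseteq\Omega^\times$. Choose
$\pi\in U$ such that $w(\pi)$ is the positive generator of $w(U)$. Then
$\pi\Omega=\sum_iRL_i^+=\Omega\pi$, and $\pi^a\in p\ker w$ for $a=w(p)/w(\pi)$.
This proves (a).

\emph{Step 3: the parameter $z$.}
The degrees of the elements of $\ker w$ form a group $d\ZZ$, $d>0$, which
contains $N=\deg\gamma_0$. So $m=N/d$ is a power of $p$. Choose $s\in\ker w$ of
degree $d$. Then $L_i/L_i^+$ equals $ks^{i/d}$ if $d\mid i$, and is zero
otherwise. Conjugation by $s$ induces an automorphism $\tau$ of $k$, and
$s^m\in L_0^\times\gamma_0$. Hence, for some $c\in k^\times$,
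\[\Ob=\bigoplus_{j=0}^{m-1}k[[t]]\,s^j,\qquad
s\lambda=\tau(\lambda)s\quad(\lambda\in k),\qquad s^m=c(1+t).\]
The last element commutes with $k$ and with $s$, so $\tau^m=1$ and $c$ lies in
the fixed field $k^\tau$. This finite field contains an $m$th root of $c$.
Dividing $s\in\Ob$ by it, we may assume $c=1$.

Let $f$ be the order of $\tau$, and put $z=s^f-1$ and $b=m/f$. Then $z$ is
central in $\Ob$. As $b$ is a power of $p$, we have $z^b=s^m-1=t$, which is (b).
Finally, Galois theory gives
\[\Ob/z\Ob=k[s;\tau]/(s^f-1)\simeq\End_{k^\tau}(k)\simeq M_f(k^\tau),\]
with $s$ acting on $k$ as $\tau$. This proves (c).
\end{proof}

\begin{remark}
The algebra $E$ need not be a skew field. Let $p=3$, let $H$ be cyclic of order
$7$ with $\gamma$ acting by squaring, and take $N=3$ and
$e=1-\frac17\sum_{h\in H}h$. Then $D=\QQ_3(\zeta_7)$, $\Omega=e\Lambda$, and
$\Omega/(3,t)\simeq M_3(\FF_9)$. Since idempotents lift, $E=e\Q$ has zero
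divisors. The description in \cite[Theorem~7.2]{For24a} and
\cite[Theorem~1.1]{For26} would make this component a skew field, so it needs to
be adjusted in such unramified cases. Our argument covers them because
Definition~\ref{parameters}(c) asks only for a simple ring.
\end{remark}

\subsection{Maximal orders}

\begin{theorem}\label{main}
Let $\zeta_S$ be as in Conjecture~\ref{EIMC}, and let $\MM$ be any maximal
$\Lambda(\Gamma_0)$-order in $\Q(\G)$. Then there is an
$x\in\MM\cap\Q(\G)^\times$ with $[x]=\zeta_S^T$ in $K_1(\Q(\G))$. In particular,
$\nr(x)=\Phi_S^T$.
\end{theorem}

\begin{proof}
Let $\Omega\subseteq\Q$ be the product of the orders from
Proposition~\ref{existence}. Any order in $\Q$ lies in the product of its
projections to the factors, and hence in a conjugate of $\Omega$ by
Corollary~\ref{principal}(ii). After conjugating $\Omega$, we may therefore
assume $\Lambda\subseteq\Omega$. For the same reason, and by maximality,
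$\MM=g^{-1}\Omega g$ for some $g\in\Q^\times$.

Take a projective resolution $0\to P_1\to P_0\to Y\to0$ of the $\Lambda$-module
from Lemma~\ref{effective}. The map
$\Omega\otimes_\Lambda P_1\to\Omega\otimes_\Lambda P_0$ is injective, since its
source is torsion-free and it becomes an isomorphism over $F$. Naturality of
\eqref{eq:loc} now gives
\[\partial_\Omega(\zeta_S^T)=[\Omega\otimes_\Lambda Y].\]
By Proposition~\ref{reduction}, applied in each factor, $\zeta_S^T=[x']$ for some
$x'\in\Omega\cap\Q^\times$. The element $x=g^{-1}x'g\in\MM$ has the same class in
the abelian group $K_1(\Q)$.
\end{proof}

We also recover the unconditional results on maximal orders in \cite{For24a}.

\begin{corollary}
If $X_S$ is finitely generated over $\ZZ_p$, or if the Sylow $p$-subgroups of
$\G$ are abelian, then $\Phi_S^T\in\nr(\MM\cap\Q(\G)^\times)$ for every maximal
$\Lambda(\Gamma_0)$-order $\MM$ in $\Q(\G)$.
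\end{corollary}

\begin{proof}
Conjecture~\ref{EIMC} is a theorem of Ritter--Weiss \cite{RW11} and Kakde
\cite{Kak13} in the first case, and of Johnston--Nickel
\cite[Corollary~1.2]{JN20} in the second.
\end{proof}

\end{document}
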